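\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Proj}{Proj}

\title[G-biliaison of ladder Pfaffian varieties]{G-biliaison of ladder Pfaffian varieties by a single induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract:} De Negri and Gorla proved that ascending elementary
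G-biliaisons lead from a linear variety to every ladder pfaffian
variety. We give a short proof which uses no earlier result on
pfaffian ideals. Primality, Cohen-Macaulayness and the biliaisons all
come out of one induction.

\section*{Introduction}

A ladder pfaffian variety is cut out by pfaffians of varying size in a
ladder of a generic skew-symmetric matrix. In
\cite[Theorem~2.3]{DG} De Negri and Gorla showed that such a variety
is reached from a linear one by finitely many ascending elementary
G-biliaisons. Hence it is glicci, that is, G-linked in finitely many
steps to a complete intersection. Their theorem is a pfaffian
counterpart of the generalizations of Gaeta's theorem in \cite{KMMNP}
and \cite[Theorem~4.1]{H}.

The biliaisons are easy to write down. The difficulty is to show that
the schemes which carry them are arithmetically Cohen-Macaulay,
generically Gorenstein, and of the right dimension. For this,
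\cite{DG} starts from the results of De Negri \cite{D} on pfaffians of
one size in a ladder, which build on the Gr\"obner bases of Herzog and
Trung \cite{HT}. It passes to mixed sizes by repeated localization,
derives a formula for the codimension, and applies the formula case by
case. An identity of De Concini and Procesi \cite{DP} then gives the
linear equivalence.

In this paper we prove the theorem without any of these steps. The
biliaisons are those of \cite{DG}. What is new is that they themselves
yield the properties needed to perform them. A ladder ideal $I$ comes
with two smaller ladder ideals $N\subseteq C$, which by induction are
prime and Cohen-Macaulay. Evaluation at two matrices with entries
$0,\pm1$ shows that $C\neq N$ and $I\not\subseteq C$. The first fact
gives $I/N\cong (C/N)(-1)$ by linear algebra. The second then forces
the heights to be correct and $I$ to be prime and Cohen-Macaulay. From
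commutative algebra we need only prime avoidance, basic dimension
theory, the depth lemma, and the unmixedness of Cohen-Macaulay rings
(see \cite{BH}).

Several ideas in the argument have earlier sources. Induction over a
large family of determinantal ideals goes back to Hochster and Eagon
\cite{HE}. It is standard that biliaison preserves the Cohen-Macaulay
property \cite[Proposition~3.2]{H}, and that primality can be tested
after inverting a nonzerodivisor. Gorla, Migliore and Nagel \cite{GMN}
obtain Gr\"obner bases by induction over the same ideals $N$ and $C$,
taking the theorem of \cite{DG} as input. In an appendix they indicate
how to make their method self-contained for minors of one-sided
ladders. Writing generators as $yq+r$ for a variable $y$ is the basis
of geometric vertex decomposition \cite{KMY}, which Klein and Rajchgot
\cite{KR} showed to produce G-biliaisons. Our Lemma~\ref{transfer} is
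close in spirit to their result, but it requires neither a Gr\"obner
basis nor prior knowledge that $I$ is unmixed.

Section 1 introduces the ideals $N$ and $C$ and compares them with $I$
(Proposition~\ref{corner}). In Section 2 we carry out the induction
(Theorem~\ref{main}) and deduce that the varieties are glicci
(Corollary~\ref{glicci}). The codimension formula is recovered in
Remark~\ref{codim}. Projective normality, a separate result of
\cite{DG}, is neither used nor reproved.

\section{Pfaffian ideals of ladders and their corners}

Fix an algebraically closed field $K$, of any characteristic, and a
generic skew-symmetric $n\times n$ matrix $X=(x_{ij})$.
Skew-symmetric matrices always have zero diagonal. We write $[a,b]$
for $\{a,a+1,\ldots,b\}$. If $U\subseteq[1,n]$ has even cardinality,
$\pf(U)$ is the pfaffian of the submatrix with rows and columns in
$U$, taken in increasing order.

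\begin{defn}\label{ladder}
A {\em block} is a triple of integers $(a,b,t)$ with $1\le a<b\le n$
and $t\geq 1$. Its ideal is
$$P(a,b,t)=(\pf(U)\;|\;U\subseteq[a,b],\ |U|=2t).$$
A {\em mixed ladder} is a finite set $\Y$ of blocks in which no two
blocks $(a,b,t)$ and $(a',b',t')$ satisfy both $a<a'$ and $b'<b$. We
set
$$I(\Y)=\sum_{(a,b,t)\in\Y}P(a,b,t),$$
and call the scheme defined by $I(\Y)$ a {\em ladder pfaffian
variety}.
\end{defn}

The ideal $I_{2t}(Y)$ of \cite{DG} is the sum of the ideals
$P(a_k,b_k,t_k)$, where the upper corners $(a_k,b_k)$ satisfy
$a_1\le\ldots\le a_s$ and $b_1\le\ldots\le b_s$. So it is of the form
$I(\Y)$. We do not assume that $I(\Y)$ is prime.

We regard $I(\Y)$ as an ideal of any standard graded polynomial ring
$R$ over $K$ whose variables include the $x_{ij}$, $a\le i<j\le b$, for
all blocks of $\Y$. Our constructions only shrink or discard blocks,
so $R$ and $\PP^r=\Proj R$ stay fixed throughout.

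Expanding a pfaffian along its first or its last row gives, for
$t\ge2$,
\begin{equation}\label{expand}
P(a,b,t)\subseteq P(a+1,b,t-1)\cap P(a,b-1,t-1).
\end{equation}
This allows us to discard superfluous blocks.

\begin{defn}
A block $(a,b,t)\in\Y$ is {\em essential} if $b-a+1\ge 2t$ and every
other block $(a',b',t')\in\Y$ satisfies
\begin{equation}\label{ess}
a'+t'>a+t\qquad\mbox{or}\qquad b'-t'<b-t.
\end{equation}
\end{defn}

The next lemma is a version of \cite[Remarks~1.5]{DG}.

\begin{lemma}\label{discard}
Let $B=(a,b,t)$ be a block of a mixed ladder $\Y$ with $t$ maximal. If
$B$ is not essential, then $I(\Y)=I(\Y\setminus\{B\})$.
\end{lemma}

\begin{proof}
If $b-a+1<2t$, then $P(a,b,t)=0$. Otherwise (\ref{ess}) fails for
another block, so $a'\le a+e$ and $b'\ge b-e$, where $e=t-t'\ge0$. By
Definition~\ref{ladder} we also have $b'\ge b$ or $a'\le a$. Hence
$[a',b']$ contains $[a+e,b]$ or $[a,b-e]$. Applying (\ref{expand})
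$e$ times gives $P(a,b,t)\subseteq P(a',b',t')$.
\end{proof}

Now let $B=(a,b,t)\in\Y$ be essential, with $t\geq 2$ maximal among
all blocks of $\Y$. Following \cite{DG}, put
\begin{align*}
\Y'&=(\Y\setminus\{B\})\cup\{(a+1,b-1,t-1)\},\\
\Z&=(\Y\setminus\{B\})\cup\{(a+1,b,t),\,(a,b-1,t)\}.
\end{align*}
Write $I=I(\Y)$, $C=I(\Y')$, $N=I(\Z)$ and $y=x_{ab}$. For
$U\subseteq[a+1,b-1]$ with $|U|=2t-2$, let
$$q_U=\pf(U),\qquad f_U=\pf(U\cup\{a,b\}).$$

\begin{prop}\label{corner}
With this notation:
\begin{enumerate}
\item[(i)] $y$ does not occur in the generators of $N$, in $q_U$, or in
$f_U-yq_U$;
\item[(ii)] $\Y'$ and $\Z$ are mixed ladders;
\item[(iii)] $I=N+(f_U)_U$ and $C=N+(q_U)_U$;
\item[(iv)] there is a set $T$ such that $q_T\notin N$ and
$f_T\notin C$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Every block $(a',b',t')$ of $\Z$, including the two new ones,
satisfies (\ref{ess}) and $t'\le t$. Therefore $[a',b']$ does not
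contain both $a$ and $b$. This proves the claim on $N$. The claim on
$q_U$ is clear, and the last one follows by expanding $f_U$ along its
first row.

(ii) The new intervals contain $[a+1,b-1]$ and lie in $[a,b]$. Let
$(a',b',t')\in\Y\setminus\{B\}$. Then $[a',b']$ is not in the interior
of a new interval, since it is not in the interior of $[a,b]$. No new
interval is in the interior of $[a',b']$, since $[a',b']$ does not
contain both $a$ and $b$. Finally, the two new intervals of $\Z$ have
the same length.

(iii) A generator of $P(a,b,t)$ is one of the $f_U$ unless it omits
$a$ or $b$, and those which omit $a$ or $b$ generate
$P(a+1,b,t)+P(a,b-1,t)$. By (\ref{expand}) this sum lies in
$P(a+1,b-1,t-1)=(q_U)_U$.

(iv) The sets $E=[a,a+t-1]$ and $F=[b-t+1,b]$ are disjoint. Let
$T=(E\cup F)\setminus\{a,b\}$. Given a bijection $\pi:E\to F$,
consider the point where $x_{i,\pi(i)}=1$ for $i\in E$ and all other
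variables are $0$. At this point $\pf(S)$ equals $\pm1$ if $S$ is a
union of pairs $\{i,\pi(i)\}$, and $0$ otherwise. In particular
$f_T=\pm1$. If $(a',b',t')\in\Z$, then by (\ref{ess}) the interval
$[a',b']$ contains fewer than $t'$ elements of $E$ or fewer than $t'$
elements of $F$. So $N$ vanishes at the point, for every $\pi$.

Choose first $\pi$ with $\pi(a)=b$. Then $q_T=\pm1$, hence
$q_T\notin N$. Choose next $\pi$ with $\pi(a)\ne b$, as we may since
$t\ge2$. Then only $t-2$ pairs lie in $[a+1,b-1]$, so all the $q_U$
vanish. Thus $C$ vanishes at this point, hence $f_T\notin C$.
\end{proof}

\begin{ex}
For $\Y=\{(1,5,2)\}$, the ideal $I$ is generated by the five
$4$-pfaffians of a $5\times5$ matrix. Here $N=(\pf([1,4]),\pf([2,5]))$
and $C=(x_{23},x_{24},x_{34})$, while $q_T=x_{24}$ and
$f_T=x_{15}x_{24}-x_{14}x_{25}+x_{12}x_{45}$. The two points are given
by $x_{15}=x_{24}=1$ and by $x_{14}=x_{25}=1$.
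\end{ex}

\section{Biliaison of ladder pfaffian varieties}

Let $W\subseteq\PP^r$ be an arithmetically Cohen-Macaulay scheme which
is generically Gorenstein (for example, integral), and let $H$ be its
hyperplane class. Let $V,V'\subset W$ have pure codimension one and no
embedded components. One says that $V$ is obtained from $V'$ by an
{\em elementary G-biliaison of height $h$} on $W$ if $V\sim V'+hH$ as
generalized divisors \cite[Section~3]{H}. This holds whenever
$$I_V/I_W\cong (I_{V'}/I_W)(-h)$$
as graded $R/I_W$-modules. The biliaison is {\em ascending} if $h>0$.

We need two lemmas. The first is the classical pfaffian form of
Kronecker's theorem on bordered minors.

\begin{lemma}\label{border}
Let $M$ be a skew-symmetric matrix over a field, and let $T$ be a set
of $2t-2$ indices. Suppose that $\pf_M(T)\ne0$ and that
$\pf_M(T\cup\{i,j\})=0$ for all distinct $i,j\notin T$. Then all
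$2t$-pfaffians of $M$ vanish.
\end{lemma}

\begin{proof}
The principal submatrix $M_T$ is invertible. By adding multiples of
the rows and columns in $T$ to the others, symmetrically, we bring $M$
to a block diagonal form $M_T\oplus M'$. This preserves the rank and
all pfaffians whose index set contains $T$. Hence
$m'_{ij}\pf_M(T)=\pm\pf_M(T\cup\{i,j\})=0$. So $M'=0$ and $M$ has rank
$2t-2$.
\end{proof}

The second lemma carries the induction.

\begin{lemma}\label{transfer}
Let $A_0$ be a standard graded $K$-algebra such that the polynomial
ring $A=A_0[y]$, with $\deg y=1$, is a Cohen-Macaulay domain. For
$i=1,\ldots,m$ let $f_i=yq_i+r_i$, where $q_i,r_i\in A_0$ are forms of
degrees $t-1$ and $t$. Put $\fa=(f_1,\ldots,f_m)$ and
$\fc=(q_1,\ldots,q_m)$ in $A$. Assume that
\begin{enumerate}
\item[(a)] $A/\fc$ is a Cohen-Macaulay domain,
\item[(b)] $f_1\notin\fc$,
\item[(c)] there is a $\varphi$ in the fraction field of $A$ with
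$f_i=\varphi q_i$ for all $i$.
\end{enumerate}
Then $\fa\cong\fc(-1)$, both ideals have height one, and $A/\fa$ is a
Cohen-Macaulay domain.
\end{lemma}

\begin{proof}
By (b) and (c), $f_1$ and $q_1$ are nonzero and $\varphi=f_1/q_1$ is
homogeneous of degree one. Multiplication by $\varphi$ is therefore an
isomorphism $\fc(-1)\to\fa$.

In the local ring $A_{\fc}$ the element $f_1$ is a unit, and
$q_i=q_1f_i/f_1$. So $q_1$ generates the maximal ideal, and
$\hgt\fc=1$ by Krull's principal ideal theorem.

Let $d=\dim A$. Then $\depth A/\fc=d-1$ by (a), where depth is taken
at the irrelevant ideal. The depth lemma, applied to
$0\to\fc\to A\to A/\fc\to0$ and then to $0\to\fa\to A\to A/\fa\to0$,
gives
$$\depth\fa=\depth\fc\ge d\qquad\mbox{and}\qquad\depth A/\fa\ge d-1.$$
Since $\fa\neq0$, the ring $A/\fa$ is Cohen-Macaulay of dimension
$d-1$.

It follows that each associated prime $\fp$ of $A/\fa$ has height one.
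It contains $f_1$, so it differs from $\fc$, and therefore does not
contain $\fc$. Prime avoidance for the ideals $\fp\cap A_0$ yields an
element $q=\sum c_iq_i$, with $c_i\in A_0$, which is a nonzerodivisor
on $A/\fa$. By (c) we have $\varphi=y+r/q$, where
$r=\sum c_ir_i\in A_0$. After inverting $q$, the ideal $\fc$ becomes
the unit ideal, so $\fa=\varphi\fc$ becomes $(\varphi)$. Thus
$$A/\fa\ \hookrightarrow\ (A/\fa)[q^{-1}]
=A_0[q^{-1}][y]/(y+r/q)\ \cong\ A_0[q^{-1}],$$
and $A/\fa$ is a domain.
\end{proof}

We can now prove the theorem of De Negri and Gorla. Primality and
Cohen-Macaulayness are included in the statement so that they are
available for the smaller ladders.

\begin{thm}\label{main}
Let $\Y$ be a mixed ladder. Then $R/I(\Y)$ is a Cohen-Macaulay domain,
and the variety defined by $I(\Y)$ is obtained from a linear variety
by at most $\sum_{(a,b,t)\in\Y}(t-1)$ ascending elementary
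G-biliaisons. Each of them has height one and involves only ladder
pfaffian varieties.
\end{thm}

\begin{proof}
We use induction on $\sum_{(a,b,t)\in\Y}3^{b-a}$. This number drops
when a block is discarded or is replaced by at most two shorter ones.
If no block has $t\ge2$, then $I(\Y)$ is generated by variables and
there is nothing to prove. Otherwise choose $B=(a,b,t)\in\Y$ with $t$
maximal. If $B$ is not essential, we discard it by
Lemma~\ref{discard} and conclude by induction.

Suppose that $B$ is essential, and use the notation of
Proposition~\ref{corner}. By (ii) and induction, the theorem holds for
$\Y'$ and $\Z$. So $R/C$ and $A=R/N$ are Cohen-Macaulay domains. By
(i), $A$ is a polynomial ring $A_0[y]$ over the subalgebra $A_0$
generated by the other variables, and $q_U,\,f_U-yq_U\in A_0$. By (iv)
we may form $\varphi=f_T/q_T$ in the fraction field of $A$.

Let $M$ be the skew-symmetric matrix over this field obtained from
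$(x_{ij})_{a\le i,j\le b}$ by replacing the two entries $\pm y$ with
$\pm(y-\varphi)$. The $2t$-pfaffians of $M$ which omit $a$ or $b$ are
zero, being images of generators of $N$. The remaining ones are
$$\pf_M(U\cup\{a,b\})=f_U-\varphi q_U,$$
and the one with $U=T$ is zero. As $\pf_M(T)=q_T\neq0$,
Lemma~\ref{border} shows that $f_U=\varphi q_U$ for all $U$.

By (iii) and (iv), Lemma~\ref{transfer} now applies to $\fa=I/N$ and
$\fc=C/N$, with $f_1=f_T$. Hence $R/I$ is a Cohen-Macaulay domain,
$$\hgt I=\hgt C=\hgt N+1,\qquad\mbox{and}\qquad I/N\cong(C/N)(-1).$$
Since $f_T\notin C$, the prime $C$ is not the irrelevant ideal. By the
heights, neither is $I$ or $N$, so all three are saturated. The scheme
defined by $N$ is integral and arithmetically Cohen-Macaulay. On it,
the variety of $\Y$ is therefore obtained from that of $\Y'$ by an
elementary G-biliaison of height one. The sum $\sum(t-1)$ is one less
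for $\Y'$ than for $\Y$, so the induction is complete.
\end{proof}

By a theorem of Hartshorne \cite[Theorem~3.5]{H}, extending a result
of \cite{KMMNP}, an elementary biliaison on an arithmetically
Cohen-Macaulay, generically Gorenstein scheme is the composite of two
G-links. As in \cite{DG}, this has the following consequence.

\begin{cor}\label{glicci}
At most $2\sum_{(a,b,t)\in\Y}(t-1)$ G-links join the variety of a
mixed ladder $\Y$ to a linear variety. Hence it is glicci.
\end{cor}

\begin{rmk}\label{codim}
The proof also identifies the linear variety. Call $[a+t-1,b-t+1]$ the
{\em core} of the block $(a,b,t)$, and let $\mathcal L$ be the set of
pairs $i<j$ which lie together in the core of some block of $\Y$.
Passing from $\Y$ to $\Y'$ leaves the cores unchanged. A block fails
to be essential exactly when its core has fewer than two elements or
lies in the core of another block. So $\mathcal L$ is constant along
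the chain of biliaisons, and the linear variety has ideal
$(x_{ij}\;|\;(i,j)\in\mathcal L)$. This gives
$\hgt I(\Y)=|\mathcal L|$, which is \cite[Proposition~1.10]{DG}.

If the ladder is normalized as in \cite[Remarks~1.5]{DG}, its $s$
cores have at least two elements and are pairwise incomparable. Then
no block is discarded along the chain, and we obtain exactly the
$2(t_1+\ldots+t_s-s)$ links of \cite[Corollary~2.4]{DG}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BH} W. Bruns, J. Herzog, {\em Cohen-Macaulay rings},
Cambridge University Press, 1993.

\bibitem{DP} C. De Concini, C. Procesi, A characteristic free approach
to invariant theory, Adv. Math. {\bf 21} (1976), 330--354.

\bibitem{D} E. De Negri, Pfaffian ideals of ladders, J. Pure Appl.
Algebra {\bf 125} (1998), 141--153.

\bibitem{DG} E. De Negri, E. Gorla, G-biliaison of ladder Pfaffian
varieties, J. Algebra {\bf 321} (2009), 2637--2649; arXiv:0809.3417.

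\bibitem{GMN} E. Gorla, J. C. Migliore, U. Nagel, Gr\"obner bases via
linkage, J. Algebra {\bf 384} (2013), 110--134; arXiv:1008.5314.

\bibitem{H} R. Hartshorne, Generalized divisors and biliaison,
Illinois J. Math. {\bf 51} (2007), 83--98. Numbering as in
arXiv:math/0301162.

\bibitem{HT} J. Herzog, N. V. Trung, Gr\"obner bases and multiplicity
of determinantal and Pfaffian ideals, Adv. Math. {\bf 96} (1992),
1--37.

\bibitem{HE} M. Hochster, J. A. Eagon, Cohen-Macaulay rings, invariant
theory, and the generic perfection of determinantal loci, Amer. J.
Math. {\bf 93} (1971), 1020--1058.

\bibitem{KR} P. Klein, J. Rajchgot, Geometric vertex decomposition and
liaison, Forum Math. Sigma {\bf 9} (2021), e70; arXiv:2005.14289.

\bibitem{KMMNP} J. O. Kleppe, J. C. Migliore, R. M. Mir\'o-Roig,
U. Nagel, C. Peterson, Gorenstein liaison, complete intersection
liaison invariants and unobstructedness, Mem. Amer. Math. Soc.
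{\bf 154} (2001), no.~732.

\bibitem{KMY} A. Knutson, E. Miller, A. Yong, Gr\"obner geometry of
vertex decompositions and of flagged tableaux, J. Reine Angew. Math.
{\bf 630} (2009), 1--31.

\end{thebibliography}

\end{document}
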